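# Instability of random access networks with logarithmic weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies queue-based random access networks in which a node holding $x$ packets competes for the channel with a weight $\gamma\log(1+x)$. Such networks were known to be sometimes unstable inside their capacity region when $\gamma>1$, and Ghaderi, Borst and Whiting conjectured that the same is true for every $\gamma>0$. The conjecture is proved in two strong forms. First, instability occurs on a graph with $O(\log(1/\gamma))$ nodes, at most four of which can transmit simultaneously. Fast mixing of the schedule therefore does not imply stability. Second, on larger graphs it occurs at an arbitrarily small load. The first result rests on a hierarchy of queues whose sizes are different powers of the total backlog. For slower weights, this hierarchy gives a heavy traffic lower bound whose exponent is exponential in the number of nodes.

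## 1. Introduction

Consider $n$ transmitters, each with its own queue of packets, placed at the vertices of an interference graph $G$. Neighbors cannot be active together, so the set $\sigma$ of active nodes is an independent set of $G$. A node with $x$ packets and no active neighbor seizes the channel at rate $f(x)$. Once active, it transmits at rate $1$ and releases the channel at rate $g(x)$. If the queue lengths $(Q_i)$ were frozen, the equilibrium probability of $\sigma$ would be proportional to

$$\exp\Big(\sum_{i\in\sigma}\log h(Q_i)\Big),\qquad h=f/g .$$

The function $\log h$ is the *weight* of a node.

The *load* $\rho$ of a vector $(\lambda_i)$ of arrival rates is the smallest $r$ such that $(\lambda_i/r)$ lies in the convex hull of the independent sets. No policy is stable when $\rho>1$, and the centralized policy of Tassiulas and Ephremides [12] is stable when $\rho<1$. An algorithm with this last property is *maximally stable*. The question is which weights make random access maximally stable.

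### 1.1. Slowly growing weights

Rajagopalan et al. [8] and Shah and Shin [11] proved maximal stability on every graph for the weight $\log\log(e+x)$. Ghaderi and Srikant [7] treated weights $\log(1+x)/y(x)$, where $y$ increases to infinity arbitrarily slowly. In these works the weights are bounded below by a function of the largest queue of the network. Slow weights produce long queues, see Bouman et al. [1, 2], so one would like to use faster ones.

### 1.2. Logarithmic weights

The next candidates are the weights $\gamma\log(1+x)$, for which $g(x)$ is of the order of $x^{-\gamma}$. Ghaderi, Borst and Whiting [6] found a network of six nodes which is unstable at loads close to $1$ when $\gamma>1$. They made two further predictions.

(I) For every $\gamma>0$, some network is unstable with $\rho<1$. Their arguments point to networks whose size is of the order of $1/\gamma$.

(II) If $\gamma<1/m^*$, where $m^*$ is the size of a largest independent set, then the schedule mixes faster than the largest queues evolve, and the algorithm should be maximally stable. They support this by a fluid argument, presented as informal.

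Later work on these weights includes the heavy traffic analysis of the complete graph by Castiel et al. [4]. Castiel [3] obtained fluid limits which, on a general graph, hold until a queue vanishes. To our knowledge, no instability result was available for $\gamma\le1$. We prove (I) and disprove (II).

### Outline of the paper

Section 2 describes the results and the mechanism behind them. Section 3 defines the process and gives three general estimates. Section 4 introduces a layered network and relates the queues of consecutive layers. This relation yields transience in Section 5 and a heavy traffic bound in Section 6. Section 7 deals with small loads.

## 2. Presentation of results

### 2.1. The general picture

(a) *Small networks.* Let $\gamma\le1/2$ and let $g(x)$ be of the order of $x^{-\gamma}$. Theorem 1 gives a graph with

$$n=6\lceil\log_2(1/\gamma)\rceil+24\qquad\text{and}\qquad m^*=4$$

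on which the process is transient for all loads close enough to $1$. This size is exponentially smaller than the one suggested in (I). For $\gamma<1/4$, the result contradicts (II).

(b) *Heavy traffic.* The graphs of (a) have $n=6(d+1)$ nodes. For a slower weight, Theorem 2 shows that in any equilibrium some queue satisfies

$$g(Q)\le C(1-\rho)^{2^d}$$

with probability at least $1/2$. For the weight $\log\log(e+x)$, this means $Q\ge\exp(c(1-\rho)^{-2^d})$. In the lower bounds of [1] for queue-based rules, $1-\rho$ appears to the power $1$ instead of $2^d$.

(c) *Small loads.* Assume only that $g(x)=O(x^{-\gamma})$, with $\gamma\le 1$. For every $\varepsilon\in(0,1)$, Theorem 3 gives a transient network with load at most $\varepsilon$ and $O(1/(\gamma\varepsilon))$ nodes. This proves (I) for all $\gamma$. Every network with load below $1/n$ is ergodic (Proposition 1). For fixed $\gamma$, the fraction of the capacity region guaranteed on $n$ nodes is therefore exactly of the order of $1/n$.

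### 2.2. A hierarchy of exponents

The idea behind (a) and (b) comes from Robert and Véber [10], who study two queues sharing one server in proportion to $\log(1+x)$. When one queue has size $N$ and the other has load $\rho_1<1/2$, the latter settles near $N^{\rho_1/(1-\rho_1)}$, the level at which its service matches its input. It vanishes on the fluid scale but still uses a fixed part of the capacity. With logarithmic weights, one should thus follow the exponents $\log Q_i/\log N$, and find them by requiring each small queue to be served at its arrival rate.

Informally, we use this principle as follows. On a graph, the weights of compatible nodes add up. A node which must keep several others off the channel is served only when its exponent is at least twice theirs, so its queue rises to that level. Stacking $d$ such relations multiplies an exponent by $2^d$.

On the other hand, a queue of size $N$ holds the channel for a time $N^\gamma$. Unless capacity is wasted, this forces all the exponents to be at least of the order of $\gamma$. No exponent can exceed $1$, so capacity must be wasted when $2^d\gamma$ is large.

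Only lower bounds on the exponents are needed. They are obtained from occupation measures, without an averaging principle.

## 3. The stochastic model

The state is $Z=(Q,\sigma)$. A node $i$ with $Q_i=x$ has the following transitions.

- A packet arrives at rate $\lambda_i>0$.
- If $i\notin\sigma$ and $\sigma\cup\{i\}$ is independent, $i$ becomes active at rate $f(x)$.
- If $i\in\sigma$, it sends a packet and stays active at rate $\mathbf 1_{\{x\ge1\}}-g_1(x)$, sends a packet and releases the channel at rate $g_1(x)$, and releases the channel without sending at rate $g_2(x)$.

All these rates are nonnegative and bounded. With $g=g_1+g_2$, we always assume

$$f_-:=\inf_{x\ge1}f(x)>0,\qquad g(0)>0,\qquad \lim_{x\to\infty}g(x)=0 .$$

The model of [6] corresponds to $f(0)=0$, $g_1(1)=1$ and $g_2(x)=0$ for $x\geq1$. The Glauber dynamics of [3, 4] corresponds to $f=h/(1+h)$, $g_1=0$ and $g_2=1/(1+h)$. In the latter an empty node may be active, so we write

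$$\sigma^+=\{i\in\sigma:Q_i\ge1\}$$

for the set of nodes actually served.

The empty state $(0,\emptyset)$ is accessible from every state. We work on its communicating class, which contains every $(Q,\sigma)$ with $\sigma^+=\sigma$. If $\Gamma$ bounds the total jump rate, uniformization shows that a given sequence of transitions with rates $r_1,\dots,r_k$ is completed within one time unit with probability at least

$$e^{-\Gamma}r_1\cdots r_k/k!\,.\tag{1}$$

The letters $c$ and $C$ denote positive constants which may change from line to line. They may depend on the graph and on $f,g_1,g_2$, but not on the initial state.

### Occupation measures

For an initial distribution and a horizon $T$, put

$$\mu(B)=\frac1T\,\mathbb E\int_0^T\mathbf 1_B(Z(t))\,dt .$$

The first lemma says that a queue which is rarely served below some level is rarely below that level.

**Lemma 1.** *For every node $i$ and integer $x\ge1$,*

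$$\lambda_i\,\mu(Q_i<x)\le\mu(i\in\sigma^+,\,Q_i\le x)+x/T .$$

*Proof.* Apply Dynkin's formula to $\min(Q_i,x)$. ∎

**Lemma 2.** *Let $B,D,D'$ be sets of states with $D\subset D'$ and $B\cap D'=\emptyset$. Suppose that*

- *from any state of $B$, the process hits $D$ within one time unit with probability at least $p$;*
- *from any state of $D$, it stays in $D'$ for a time $\tau$ with probability at least $p'$.*

*Then*

$$\mu(B)\le\frac1{pp'\tau}\Big(\mu(D')+\frac{1+\tau}T\Big).$$

*Proof.* An episode starts when the process hits $D$ and ends when it next leaves $D'$. The following episode starts at the next visit to $D$. Let $J$ be the number of episodes starting in $[0,T+1]$.

If $Z(t)\in B$, no episode is in progress, and one starts in $[t,t+1]$ with probability at least $p$. Integrating over $t$ gives $pT\mu(B)\le\mathbb EJ$. The episodes are disjoint and are spent in $D'$, so the strong Markov property gives $p'\tau\,\mathbb EJ\le T\mu(D')+1+\tau$. ∎

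### Holding times

The next estimate is the usual birth and death bound on the time for which a group of nodes keeps the channel.

**Lemma 3.** *Let $S$ be a set of $s$ nodes, all active at time $0$. Let $1\le r\le s$, $x\ge1$ and $p=\sup_{y\ge x}g(y)$. Let $\zeta$ be the first time at which $r$ nodes of $S$ are inactive. Let $\zeta'$ be the first time at which a queue of $S$ is below $x$ or a neighbor of $S$ is active. Then*

$$\mathbb P(\zeta\le t\wedge\zeta')\le t\,sp\,(sp/f_-)^{r-1}.$$

*Proof.* We may assume $p>0$. Before $\zeta\wedge\zeta'$, the number $Y$ of inactive nodes of $S$ increases at rate at most $sp$. When positive, it decreases at rate at least $f_-$. Let $F(y)=\sum_{l=0}^{y-1}(f_-/(sp))^l$. The drift of $F(Y)$ is at most $sp$ when $Y=0$ and is nonpositive otherwise. Hence $F(r)\,\mathbb P(\zeta\le t\wedge\zeta')\le spt$. ∎

These lemmas already give the lower bound announced in (c).

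**Proposition 1.** *If $\sum_i\lambda_i<1$, and in particular if $\rho<1/n$, the process is ergodic.*

*Proof.* Start with $N$ packets, choose $j$ with $Q_j\ge N/n$, and let $T=N/(4n)$. By the law of large numbers, $\mu(Q_j<N/(2n))\to0$ as $N\to\infty$. Apply Lemma 2 to

$$B=\{\sigma^+=\emptyset,\ Q_j\ge N/(2n)\},\quad D=\{j\in\sigma,\ Q_j\ge N/(2n)\},\quad D'=\{j\in\sigma\}.$$

By (1) we can take $p=c$. For any fixed $\tau$ we can take $p'=1/2$ when $N$ is large, because $g\to0$. As $\tau$ is arbitrary, $\mu(\sigma^+=\emptyset)\to0$, uniformly in the initial state. The mean number of packets at time $T$ is then at most $N-(1-\sum_i\lambda_i-o(1))T$. Foster's criterion with state-dependent times applies; see Chapter 8 of [9]. ∎

## 4. A local equilibrium

This section defines the network of Theorems 1 and 2 and proves the relation between its layers. As in the example of [6], the efficient schedules are disjoint pairs of nodes, and missing edges create inefficient ones.

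### The layered network

The graph $G_d$ has $n=6(d+1)$ nodes $a_{k,r}$ and $b_{k,r}$, where $0\le k\le d$ and $r\in\{1,2,3\}$. The sets $\{a_{k,r},b_{k,r}\}$ are the *pairs*, and $A_k=\{a_{k,1},a_{k,2},a_{k,3}\}$ is the $k$th *layer*. Two distinct nodes are adjacent, except in three cases:

- they form a pair;
- they belong to the same layer;
- one is $b_{k,r}$, with $k\ge1$, and the other is in $A_{k-1}$.

The maximal independent sets are the pairs, the sets $\{b_{k,r}\}\cup A_{k-1}$ with $k\ge1$, and $A_d$. Thus $m^*=4$. Moreover,

$$\text{if two nodes of $A_k$ are active, then no neighbor of $A_k$ is active.}\tag{2}$$

Let $\mathcal E$ be the set of states in which $\sigma^+$ is not a pair. Outside $\mathcal E$ we have $\sigma=\sigma^+$, since pairs are maximal. Define prices by

$$\nu(a_{k,r})=4^{k-d-1},\qquad \nu(b_{k,r})=1-4^{k-d-1},$$

and let $\nu_0=4^{-d-1}$ be the smallest of them. A pair has total price $1$, the set $\{b_{k,r}\}\cup A_{k-1}$ has price $1-4^{k-d-2}$, and $A_d$ has price $3/4$. Consequently,

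$$1-\mathbf 1_{\mathcal E}\le\nu(\sigma^+)\le1-\nu_0\mathbf 1_{\mathcal E}.\tag{3}$$

Every node has arrival rate $\lambda=2\rho/n$, with $\rho\in[1/2,1]$. The load is exactly $\rho$. Indeed, sharing time equally among the $n/2$ pairs shows that it is at most $\rho$, and $\sum_i\nu(i)\lambda=\rho$ shows that it is at least $\rho$. In Sections 4 to 6, constants do not depend on $\rho$.

### From one layer to the next

Assume that, for some $c>0$,

$$g(y)\ge c\,g(x)\ \text{ whenever } y\le2x+1,\qquad g(x)\ge c(1+x)^{-1/2}.\tag{H}$$

This holds for the weights $\gamma\log(1+x)$ with $\gamma\le1/2$, $(\log(1+x))^s$ with $0<s<1$, and $\log\log(e+x)$. Let

$$x(u)=\min\{x\ge1:g(x)\le1/u\},$$

the queue length at which a node holds the channel for a time of order $u$. It is nondecreasing in $u$. Choose $u_0\ge1$ with $x(u_0)\ge2$. For $u\ge u_0$, condition (H) gives

$$g(y)\le\frac Cu\ \text{ for } y\ge\frac{x(u)}2,\qquad g(y)\ge\frac cu\ \text{ for } y\le x(u),\qquad x(u)\ge cu^2 .\tag{4}$$

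The next proposition says that, when little capacity is wasted, holding times are at least squared from one layer to the next.

**Proposition 2.** *Assume* (H). *For any initial distribution, any $T>0$, $u\ge u_0$, $1\le k\le d$ and $a\in A_k$,*

$$\mu\big(a\in\sigma^+,\,Q_a\le x(u^2)\big)\le C\Big(\mu(\mathcal E)+\sum_{i\in A_{k-1}}\mu(Q_i<x(u))+\frac{u^2}T\Big).$$

*Proof.* The idea is that each release by $a$ may let the lower layer in, and that this layer then wastes a time of order $u^2$.

Let $P$ be the pair of $a$, and let $H$ be the set of states in which $Q_i\ge x(u)$ for all $i\in A_{k-1}$. It is enough to bound $\mu(B)$, where

$$B=H\cap\{\sigma^+=P,\ Q_a\le x(u^2)\}.$$

We use Lemma 2 with

$$D=H\cap\{A_{k-1}\subset\sigma\},\qquad D'=\{|\sigma\cap A_{k-1}|\ge2\}.$$

Note that $D'\subset\mathcal E$, so $B\cap D'=\emptyset$.

From $B$, a release by $a$ followed by the activation of the three nodes of $A_{k-1}$ leads to $D$. These activations are allowed because the partner of $a$ has no neighbor in $A_{k-1}$. By (1) and (4) we can take $p=c/u^2$.

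Now start from $D$ and let $\tau=c_1u^2$. By Markov's inequality and (4), the probability that a queue of $A_{k-1}$ falls below $x(u)/2$ by time $\tau$ is at most $6\tau/x(u)\le Cc_1$. By (2), (4) and Lemma 3 with $s=3$ and $r=2$, the probability that no such fall occurs and the process leaves $D'$ by time $\tau$ is at most $C\tau/u^2=Cc_1$. For a small enough constant $c_1$ we can therefore take $p'=1/2$.

The product $pp'\tau$ is then a positive constant, and Lemma 2 gives the result. ∎

## 5. The fluid time scale

In this section $d\ge4$ and

$$c(1+x)^{-\gamma}\le g(x)\le C(1+x)^{-\gamma},\qquad 2^{3-d}\le\gamma\le1/2.\tag{5}$$

Condition (H) holds, and $x(u)$ is of the order of $u^{1/\gamma}$.

Define the workload $W=\sum_i\nu(i)Q_i$ and let $R=8n$. We start from a state with $W=N$ and take the horizon $T=RN$. Then

$$W(t)=N+\int_0^t\big(\rho-\nu(\sigma^+(s))\big)\,ds+M(t),\tag{6}$$

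where $M$ is a martingale with $\mathbb EM(T)^2\le\Gamma T$. By Doob's inequality,

$$\mathbb P\Big(\sup_{t\le T}|M(t)|>N^{3/4}\Big)\le CN^{-1/2}.\tag{7}$$

The main step is to show that a fixed fraction of the time is wasted, whatever the initial state.

**Proposition 3.** *Under (5), there exist $\eta>0$ and $N_0\ge1$ such that $\mu(\mathcal E)\ge\eta$ for every $\rho\in[1-1/(4R),1]$ and every initial state with $W=N\ge N_0$.*

*Proof.* Otherwise there is a sequence of loads and initial states along which $N\to\infty$ and $\mu(\mathcal E)\to0$. Call a set of states, which may depend on $N$, *negligible* if its measure $\mu$ tends to $0$ along this sequence. By (3), (6) and (7), the set $\{W<N/2\}$ is negligible. Put

$$\alpha_k=\min(2^{k-2}\gamma,\,2/3),\qquad v_k=N^{\gamma\alpha_k},\qquad x_k=x(v_k).$$

Thus $x_k$ is of the order of $N^{\alpha_k}$, with $\alpha_0=\gamma/4$ and $\alpha_{d-1}=2/3$.

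*Step 1: for every node $i$, the set $\{Q_i<x_0\}$ is negligible.* Let $P=\{i,i'\}$ be the pair of $i$. By Lemma 1, it is enough to show that $\{\sigma^+=P,\ Q_i\le x_0\}$ is negligible. We distinguish two cases according to the size of $Q_{i'}$.

First let

$$B=\{\sigma^+=P,\ Q_i\le x_0,\ Q_{i'}>N^{1/3}\}.$$

Start from $B$ and consider the time interval $[0,3x_0]$. We have $x_0N^{-\gamma/3}\to0$. With probability tending to $1$, the queue of $i'$ remains above $N^{1/3}/2$ and, by Lemma 3 with $s=r=1$, the node $i'$ remains active.

The mean time for which $i$ is served equals the mean number of packets it sends. This is at most $x_0+3\lambda x_0\le2x_0$. When $i'$ is active and $i$ is not served, the state is in $\mathcal E$. For large $N$, the mean time spent in $\mathcal E$ during the interval is therefore at least $x_0/2$.

Apply the Markov property at each time $t\le T$ and integrate over $t$. This gives

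$$\tfrac12x_0\,T\mu(B)\le3x_0\big(T\mu(\mathcal E)+3x_0\big),$$

so $B$ is negligible.

In the remaining case, both queues of $P$ are at most $N^{1/3}$. If $W\ge N/2$ and $N$ is large, some node $j\notin P$ has $Q_j\ge N/(2n)$. Apply Lemma 2 to

$$B_j=\{\sigma^+=P,\ \max(Q_i,Q_{i'})\le N^{1/3},\ Q_j\ge N/(2n)\},$$

with $D=\{j\in\sigma,\ Q_j\ge N/(2n)\}$ and $D'=\{j\in\sigma\}$. Two releases followed by the activation of $j$ lead from $B_j$ to $D$, so we can take $p=cN^{-2\gamma/3}$. For $\tau=N^{3\gamma/4}$, the queue of $j$ stays above $N/(4n)$ with probability tending to $1$, and Lemma 3 allows $p'=1/2$. Hence $\mu(B_j)\le CN^{-\gamma/12}$, which completes Step 1.

*Step 2: for $k\le d-1$ and $a\in A_k$, the set $\{Q_a<x_k\}$ is negligible.* The case $k=0$ follows from Step 1. Assume the claim for $k-1$. We have $v_k\le v_{k-1}^2\le N^{2/3}$. Proposition 2 with $u=v_{k-1}$ shows that $\{a\in\sigma^+,\ Q_a\le x_k\}$ is negligible. Since $x_k/T\to0$, Lemma 1 gives the claim for $k$.

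*Step 3: the last layer is not served.* Let $a\in A_d$. By Step 2 and Proposition 2, the set $\{a\in\sigma^+,\ Q_a\le x(v_{d-1}^2)\}$ is negligible. The level $x(v_{d-1}^2)$ is of the order of $N^{4/3}$, whereas $\mathbb EQ_a(t)\le4N+T$ for $t\le T$. Therefore $\mu(a\in\sigma^+)\to0$. Since $\nu(a)=1/4$ and $\lambda\ge1/n$,

$$\mathbb EW(T)\ge\tfrac14\,T\big(\lambda-\mu(a\in\sigma^+)\big)\ge(2-o(1))N .$$

But (3) and (6) give $\mathbb EW(T)\le N+T\mu(\mathcal E)=(1+o(1))N$, a contradiction. ∎

**Theorem 1 (Instability of small networks).** *Under (5), there exists $\rho_0<1$ such that the process on $G_d$ is transient for every load $\rho\in[\rho_0,1)$.*

*Proof.* Let $U$ be the fraction of $[0,T]$ spent in $\mathcal E$, and put $\delta=R(1-\rho)$. Assume $\delta\le1/4$. By Proposition 3, $\mathbb EU\ge\eta$ for large $N$. Outside the event in (7), relations (3) and (6) show that $W$ stays positive on $[0,T]$ and that

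$$W(T)\ge(1-\delta)(1+\nu_0RU)N-N^{3/4}.$$

Let $V=(1+W)^{-1/4}$, and let $T'$ be the minimum of $T$ and the hitting time of the empty state. By convexity,

$$(1+\nu_0RU)^{-1/4}\le1-c_2U,\qquad c_2=1-(1+\nu_0R)^{-1/4}.$$

Since $V\le1$, the event in (7) contributes $O(N^{-1/4})$ to $\mathbb EV(T')/V(0)$. Thus, uniformly in the initial state,

$$\frac{\mathbb EV(T')}{V(0)}\le(1-\delta)^{-1/4}(1-c_2\eta)+o(1).$$

Choose $\rho_0$ so that, for $\rho\ge\rho_0$, we have $\delta\le1/4$ and the first term on the right is less than $1$. There is then $N_1\ge1$ such that $\mathbb EV(T')\le V(0)$ whenever $N\ge N_1$.

Iterate the stopping time $T'$ until the sampled workload is below $N_1$. The sampled values of $V$ form a nonnegative supermartingale. Starting from $N>N_1$, the iteration stops with probability at most $((1+N_1)/(1+N))^{1/4}<1$. If it never stops, the sampling times tend to infinity and the empty state is never visited. The process is therefore transient. ∎

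The choice $d=3+\lceil\log_2(1/\gamma)\rceil$ gives statement (a) of Section 2.

## 6. Heavy traffic regime

For slower weights, Step 1 above is no longer available, but Proposition 2 still holds. In equilibrium, the lower bound for the first layer comes from the scarcity of spare capacity.

**Theorem 2 (Size of the queues in equilibrium).** *Assume* (H) *and let $d\ge1$. There exist $C>0$ and $\rho_1<1$ with the following property. If $\rho\in[\rho_1,1)$ and the process on $G_d$ has an invariant distribution $\pi$, then for every $a\in A_d$,*

$$\pi\Big(g(Q_a)\le C(1-\rho)^{2^d}\Big)\ge\frac12 .$$

*Proof.* Start from $\pi$, so that $\mu=\pi$ for every $T$. Letting $T\to\infty$ removes the terms in $1/T$ from Lemmas 1 and 2 and from Proposition 2.

Letting $x\to\infty$ in Lemma 1 gives $\pi(i\in\sigma^+)\ge\lambda$ for every $i$. The mean of $\nu(\sigma^+)$ is therefore at least $\rho$, and (3) gives

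$$\pi(\mathcal E)\le(1-\rho)/\nu_0.$$

Let $u\ge u_0$, and let $a\in A_0$ have partner $b$. Apply Lemma 2 with

$$B=\{\sigma^+=\{a,b\},\ Q_a\le x(u)\},\qquad D=D'=\{\sigma=\{b\}\}\subset\mathcal E,$$

and with $p=c/u$, $\tau=1$, $p'=e^{-\Gamma}$. We obtain $\pi(B)\le Cu(1-\rho)$. Define

$$p_k=\max_{a\in A_k}\pi\big(Q_a<x(u^{2^k})\big).$$

Lemma 1 gives $p_0\le Cu(1-\rho)$. Together with Proposition 2, it also gives $p_k\le C(1-\rho+p_{k-1})$ for $k\ge1$. Hence $p_d\le C_d\,u(1-\rho)$ for some constant $C_d$.

Take $u=1/(2C_d(1-\rho))$, which is at least $u_0$ when $\rho$ is close to $1$. Then $p_d\le1/2$, and the first inequality of (4) completes the proof. ∎

## 7. Networks with a small load

We now assume only that

$$g(x)\le C(1+x)^{-\gamma}\qquad\text{for some }\gamma\in(0,1].\tag{8}$$

This covers all faster weights, as well as the random capture rule of Feuillet et al. [5]. Following a suggestion of [6], we replace each node by a group of copies, which keeps the channel until its queues are almost empty. The groups are arranged so that the schedule can remain trapped in an inefficient cycle forever.

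### The cyclic network

Let $K=\lceil4/\gamma\rceil$, and let $L\ge36$ be a multiple of $12$. The graph consists of groups $V_j$, $j\in\mathbb Z/L\mathbb Z$, each with $K$ nodes and no internal edge. Call $j$ and $j'$ *compatible* if their cyclic distance is at most $2$ or if $j\equiv j'\pmod4$. There is no edge between compatible groups, and all edges are present between incompatible ones. One checks directly that

$$\begin{gathered}\text{only } j,\ j+1,\ j+2,\ j+3\text{ are compatible with both } j+1\text{ and } j+2,\\ \text{and } j\text{ is incompatible with } j+3.\end{gathered}\tag{9}$$

Every node has arrival rate $\lambda=6/L$. The four residue classes modulo $4$ give four independent sets which cover the graph, so the load is at most $24/L$. We show that, with positive probability, the network serves at most three groups at a time forever. Put

$$\theta=1-\gamma/4,\qquad\theta'=1-\gamma/8 .$$

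### Isolated nodes

**Lemma 4.** *Consider nodes with no neighbors and with arrival rate $\lambda\le1/2$.*

*(a) Fix $A\ge1$. Uniformly in the initial state, with probability $1-O(N^{-\gamma/4})$,*

$$\sup_{t\le AN}\big|Q(t)-(Q(0)-(1-\lambda)t)^+\big|\le CN^\theta .$$

*(b) Take $K$ independent such nodes, and a clock which rings at rate at least $f_-$ whenever they are all inactive. The mean time until it rings is at most $C(1+\max_iQ_i(0))$.*

*Proof.* Let $Y=Q+f_-^{-1}\mathbf 1_{\{\text{inactive}\}}$. Its jumps and jump rates are bounded, and its drift is at most $-1/4$ when $Q$ is large. For a small $\xi>0$, the generator $\mathcal L$ therefore satisfies

$$\mathcal Le^{\xi Y}\le-ce^{\xi Y}+C.\tag{10}$$

(a) Let $\tau$ be the first time at which $Q<\sqrt N$. Before $\tau$, releases occur at rate $O(N^{-\gamma/2})$, and inactive periods end at rate at least $f_-$. The mean inactive time up to $\tau\wedge AN$ is thus $O(N^{1-\gamma/2})$. The martingale part of $Q$ has variance $O(N)$. The inequalities of Markov and Doob give the estimate up to $\tau\wedge AN$.

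If $\tau\le AN$, both terms of the difference are then $O(N^\theta)$ at time $\tau$. By (10), $e^{\xi Y(t)}-Ct$ is a supermartingale. The probability that $Y$ exceeds $Y(\tau)+\sqrt N$ in the remaining time is therefore $O(Ne^{-\xi\sqrt N})$.

(b) Let $F=\sum_ie^{\xi Y_i}$. We have $\mathcal L\log F\le\mathcal LF/F$. By (10), this is at most $-c/2$ outside a finite set, and at most $C$ on that set. From any state of the finite set, the clock rings within one time unit with probability bounded below. The mean time spent in the set before the ring is thus bounded. Dynkin's formula bounds the mean time spent outside it by $C(1+\log F(0))$. ∎

### One step of the cycle

In any state, let $q_j$ be the smallest queue of $V_j$. Let $\Delta$ be the largest difference between two queues of the same group.

**Proposition 4.** *Fix $A\ge1$ and let $N$ be large enough. Suppose that at time $0$ we have $\sigma=V_0\cup V_1\cup V_2$ and*

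$$q_0\le AN,\qquad \min(q_0,\ q_1-q_0,\ q_2-q_0,\ q_3)\ge N/A,\qquad\Delta\le N^\theta\log N .$$

*Let $S$ be the first time at which $\sigma=V_1\cup V_2\cup V_3$. With probability at least $1-N^{-\gamma/10}$, the set $\sigma$ is nonempty throughout $[0,S]$, and*

$$\Big|S-\frac{q_0}{1-\lambda}\Big|\le N^{\theta'},\tag{11}$$

$$\Big|Q_i(S)-\big(Q_i(0)+(\lambda-\mathbf 1_{\{i\in\sigma(0)\}})S\big)^+\Big|\le CN^\theta\qquad\text{for all } i.\tag{12}$$

*Proof.* The groups $V_1$ and $V_2$ keep the channel while $V_0$ drains, so that only $V_3$ can replace $V_0$.

Let $S_0=q_0/(1-\lambda)$, and let $S'$ be the first activation time of a node outside $V_0\cup V_1\cup V_2$. Couple the nodes of these three groups with independent isolated copies, with which they coincide up to $S'$. The following properties hold with probability $1-O(N^{-\gamma/4})$.

(i) The copies satisfy the estimate of Lemma 4(a) on $[0,3AN]$. On the same interval, the number of arrivals at each other node stays within $N^\theta$ of its mean.

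(ii) The copies of $V_1$ are never all inactive before $S_0+N^{\theta'}$, and the same is true of $V_2$. The copies of $V_0$ are never all inactive before $S_0-N^{\theta'}$.

Indeed, under (i) the queues concerned in (ii) stay above $\sqrt N$. Lemma 3 with $s=r=K$ bounds the probability that (i) holds and (ii) fails by $CN^{1-\gamma K/2}\le C/N$.

By (9) and (ii), $S'\ge S_0-N^{\theta'}$. If $S'<S_0+N^{\theta'}$, the node activated at $S'$ belongs to $V_3$. Before $S'$, an activation in $V_3$ occurs at rate at least $f_-$ whenever all the nodes of $V_0$ are inactive. By (i), the copies of $V_0$ have at most $2N^\theta\log N$ packets each at time $S_0$. Lemma 4(b), applied at that time, and Markov's inequality give

$$S'\le S_0+N^{\theta'}/2,$$

outside a further event of probability $O(N^{-\gamma/8}\log N)$.

At time $S'$, each of $V_1,V_2,V_3$ has an active node, and all their queues are at least $N/(2A)$. Consider the next $N^{\gamma/4}$ time units. With probability $1-O(N^{-\gamma/2})$, fewer than $N^\theta$ transitions occur and no node of these groups releases the channel. As long as none does, all other nodes are blocked by (9), and each inactive node of these groups activates at rate at least $f_-$.

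Hence $S'\le S\le S'+N^{\gamma/4}$, except with probability $O(N^{-\gamma/2})$. This gives (11), and (12) follows from (i). ∎

**Theorem 3 (Instability at small load).** *Under (8), the process on the cyclic network is transient. This network has $\lceil4/\gamma\rceil L$ nodes and load at most $24/L$.*

*Proof.* We construct an ideal trajectory which grows geometrically, and check that the relative errors of Proposition 4 are summable along it.

Let $\ell=L/3$ and $\kappa=\lambda/(1-\lambda)=2/(\ell-2)$. Since $\kappa(\ell-1)>1$, there exists $\beta>1$ such that

$$\kappa\sum_{r=1}^{\ell-1}\beta^{-3r}=1.\tag{13}$$

For $k\in\mathbb Z$, put $t_k=N\beta^k$. Then $t_{j+3}-t_j=\kappa(t_j-t_{j+3-L})$. On the ideal trajectory, $V_j$ is served during $[t_j,t_{j+3}]$.

Start the process at time $t_0$ with $\sigma=V_{-2}\cup V_{-1}\cup V_0$. For $-2\le j\le L-3$, give each node of $V_j$

$$\big\lceil\lambda(t_0-t_{j+3-L})-(t_0-t_j)\mathbf 1_{\{j\le0\}}\big\rceil$$

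packets. For $j\le0$ this number is $\lceil(1-\lambda)(t_{j+3}-t_0)\rceil$, which is positive.

Set $s_k=t_k$ for $k\le0$. For $k\ge0$, let $s_{k+1}$ be the first time after $s_k$ at which $\sigma=V_{k-1}\cup V_k\cup V_{k+1}$. Say that step $k$ *succeeds* if the conclusions of Proposition 4 hold on $[s_k,s_{k+1}]$, with $t_k$ in place of $N$ and $V_{k-2}$ in place of $V_0$. The constant $A$ is chosen below and depends only on $L$.

Suppose that steps $0,\dots,k-1$ succeed. We verify the hypotheses of Proposition 4 at time $s_k$. All implicit constants are independent of $k$ and $N$.

The map $y\mapsto(y+z)^+$ is $1$-Lipschitz. By (12),

$$\Delta\le C\sum_{j=0}^{k-1}t_j^\theta\le t_k^\theta\log t_k$$

when $N$ is large.

By (11) and (12), a group has $q_j=O(t_k^{\theta'})$ at the moment it is replaced. Each group has gone through at most $L$ steps since its last replacement, or since the start. Hence, at time $s_k$ and for $k-2\le j\le k+L-3$,

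$$q_j=\lambda(s_k-s_{j+3-L})-(s_k-s_j)\mathbf 1_{\{j\le k\}}+O(t_k^{\theta'}).\tag{14}$$

Put $D_j=s_{j+3}-s_j$. For $-2\le j\le k-3$, relation (14) at time $s_{j+2}$ and relation (11) give

$$D_j=\kappa(s_j-s_{j+3-L})+O(t_j^{\theta'})=\kappa\sum_{r=1}^{\ell-1}D_{j-3r}+O(t_j^{\theta'}).$$

By (13), the ratio $D_j/(t_{j+3}-t_j)$ is a convex combination of earlier ratios, up to an error $O(t_j^{-\gamma/8})$. These ratios equal $1$ for $j\le-3$, and the errors form a geometric series. All the ratios are therefore $1+O(N^{-\gamma/8})$. Summing the $D_j$ gives

$$s_j=t_j\big(1+O(N^{-\gamma/8})\big),\qquad j\le k .$$

By (14), the vector $(q_{k-2},q_{k-1},q_k,q_{k+1})/t_k$ is then within $O(N^{-\gamma/8})$ of

$$\big((1-\lambda)(\beta-1),\ (1-\lambda)(\beta^2-1),\ (1-\lambda)(\beta^3-1),\ \lambda(1-\beta^{4-L})\big).$$

These four numbers are positive, and the first three are strictly increasing. Fix $A$ so that the inequalities on $q_0,\dots,q_3$ in Proposition 4 hold strictly for this normalized vector. For large $N$, the proposition applies at time $s_k$.

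By the strong Markov property, the probability that some step fails is at most $\sum_{k\ge0}t_k^{-\gamma/10}$, which is less than $1$ for large $N$. If every step succeeds, then $s_k\to\infty$ and $\sigma$ is never empty. The empty state is thus never reached, and the process is transient. ∎

**Remark.** The threshold $\rho_0$ of Theorem 1 is not explicit, and both families of graphs are dense. Nothing is claimed here for planar or unit disk graphs, for $G_d$ with $\gamma<2^{3-d}$, or for the variants of [7, 8, 11] which use the largest queue of the network.
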